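\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{mathptmx}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\bf Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}

\title{The number of facets of triangulated Witt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute additive constant, the growth exponent of the maximal number of facets of a $(d-1)$-dimensional normal Witt space with $n$ vertices and vanishing middle intersection homology. Kalai's upper bound conjecture for these spaces predicts the exponent $\lfloor d/2\rfloor$. We show that it lies between $d-16$ and $d-2$. Moreover, the exponent remains $d-O(1)$ if the spaces are required to be nonsingular in any fixed codimension and if all links have the intersection homology of a connected sum of sphere bundles over the circle. As applications we obtain results on the degree of Stanley--Reisner rings, on shifted complexes and on Cartan--Betti numbers.
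\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a $(d-1)$-dimensional simplicial complex with $n$ vertices, let $K$ be a field, and denote by $f_{d-1}(\Gamma)$ the number of faces of maximal dimension. This number is the degree of the Stanley--Reisner ring $K[\Gamma]$. Every shifting operation preserves it, whereas the number of facets of smaller dimension can grow (Nagel, R\"omer and Vinai \cite[Section 4]{NRV}). Trivially $f_{d-1}(\Gamma)\le \binom nd$. The upper bound problem asks how far the topology of $\Gamma$ lowers this estimate.

For polytopes and spheres the answer is the Upper Bound Theorem of McMullen \cite{Mc} and Stanley \cite{St75}. The boundary of the cyclic polytope is extremal, so $f_{d-1}(\Gamma)=O(n^{\lfloor d/2\rfloor})$. Klee \cite{Kl} obtained the same bound for Eulerian complexes with many vertices. Novik \cite{No98} proved it for odd-dimensional manifolds and for even-dimensional manifolds with vanishing middle homology. Classes of pseudomanifolds with isolated singularities were treated by Hersh--Novik \cite{HN} and Novik--Swartz \cite{NS}.

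Duality is essential in these results. The singular spaces for which Poincar\'e duality survives, in the form of middle intersection homology, are Siegel's Witt spaces \cite{Si}. Kalai conjectured that the Upper Bound Theorem extends to Witt spaces whose middle intersection homology vanishes; see the surveys \cite{Ka} and \cite{No22} for this circle of problems. Intersection homology does not change under normalization, so the question is of interest only for normal spaces. We therefore call $\Gamma$ a \emph{Witt complex} over $K$ if it is an oriented normal pseudomanifold and every link $L$ of even dimension $2k>0$, including $L=\Gamma$, satisfies $IH_k(L;K)=0$ for the middle perversity.

The goal of this paper is to find the order of growth of the maximal number $w_d(n)$ of facets of a $(d-1)$-dimensional Witt complex with $n$ vertices. It is very far from the predicted one.

\begin{thm}\label{main1}
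For every $d\ge 17$ there is a constant $B$ such that, over every field and for all large $n$,
$$
\frac{n^{d-16}}{(\log n)^{B}}\ \le\ w_d(n)\ \le\ B\,n^{d-2}.
$$
\end{thm}

Thus the Witt condition lowers the trivial exponent $d$ only by a bounded amount. For $d\ge 33$ the cyclic polytope is exceeded by a power of $n$. The same happens under much stronger hypotheses:

\begin{thm}\label{main2}
Let $r\ge 3$, let $s\ge 2^{r+1}$ be a prime, and let $d\ge s$. There is a constant $B$ such that for all large $n$ there exists an oriented normal $(d-1)$-dimensional pseudomanifold $\Gamma$ with $n$ vertices and the following properties:
\begin{enumerate}
\item Every link of dimension less than $r$ is a PL sphere.
\item Let $\bar p$ be a perversity with $0<\bar p(c)<c-2$ for all $c>r$. Then every link $L$, including $L=\Gamma$, satisfies
$$
IH^{\bar p}_i(L;K)=0\quad\text{for } 1<i<\dim L-1
$$
and every field $K$.
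\item $f_{d-1}(\Gamma)\ge n^{d-s+1}/(\log n)^B$.
\end{enumerate}
\end{thm}

Condition (i) forces $f_{d-1}(\Gamma)=O(n^{d-\lceil r/2\rceil})$ by Lemma \ref{upper}. Hence for each $r$ the exponent in (iii) is optimal up to an additive constant that does not depend on $d$. The exact exponent remains open. Our results also do not decide the variant of Kalai's conjecture in \cite[Section 4]{HN}, whose hypothesis concerns ordinary Betti numbers.

We obtain $\Gamma$ by gluing boundaries of cross-polytopes along facets, as prescribed by an edge-colored graph. To each face belongs a connected subgraph, its residue. Section \ref{glue} shows that (i) and (ii) hold as soon as the residues of all faces of codimension at most $r$ are trees. In Section \ref{seed} we construct one finite graph of this kind in which the residues of codimension $s$ contain many cycles. Section \ref{amplify} uses these cycles and a Reed--Solomon code to multiply the number of facets by $N^{d-s+1}$, while the number of vertices is multiplied only by $N$ times a power of $\log N$. Section \ref{shifting} contains the applications to degree functions and algebraic shifting.

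Several ingredients are classical. Gluing spheres along facets goes back to Walkup \cite{Wa}, and Datta and Singh \cite{DS} used it with prescribed dual graphs. Residues and their intersection property are familiar from abstract polytopes \cite{MS}. Our doubling steps are modeled on reflection group constructions \cite{Da} and voltage graphs \cite{GT}. Meeting all subcubes of a cube by a congruence condition is standard in the Tur\'an theory of the cube (cf.\ \cite{AKS}). One step relies on a theorem of Auinger, Bitterlich and Otto \cite{ABO} on finite quotients of free groups.

For face rings we refer to \cite{St96}, for algebraic shifting to \cite{Ka} and \cite{NRV}, and for intersection homology to \cite{Bo} and \cite{Fr}.

\section{Pseudomanifolds and intersection homology}\label{prelim}

In this section we fix notation. The \emph{codimension} of a face $F$ of a pure $(d-1)$-dimensional complex $\Gamma$ is $d-|F|$, and its \emph{link} is
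$$
\lk F=\{G\in\Gamma: G\cap F=\emptyset,\ G\cup F\in\Gamma\}.
$$
Faces of codimension one are \emph{ridges}. The empty set is a face, and its link is $\Gamma$. We call $\Gamma$ a \emph{normal pseudomanifold} if every ridge lies in exactly two facets and every link of positive dimension is connected. It is \emph{oriented} if a signed sum of all its facets is an integral cycle.

A \emph{perversity} is a function $\bar p$ on the integers $c\ge2$ with $\bar p(2)=0$ and $\bar p(c+1)-\bar p(c)\in\{0,1\}$. The \emph{middle} perversity is $\lfloor (c-2)/2\rfloor$. The groups $IH^{\bar p}_i(\Gamma;K)$ are invariants of the space $|\Gamma|$. We compute them by the sheaf-theoretic characterization of Goresky and MacPherson (\cite[Sections 3 and 5]{GM}, \cite[Chapter V]{Bo}), with the costalk condition expressed through the Verdier dual $\mathbb D$.

\begin{thm}[Goresky--MacPherson]\label{gm}
Let $\Gamma$ be an oriented $m$-dimensional pseudomanifold. Let $\mathcal S$ be a bounded complex of sheaves of $K$-vector spaces on $|\Gamma|$ which is constructible with respect to the open faces and has no cohomology in negative degrees. Assume that $\mathcal S$ restricts to the constant sheaf $K$ outside the faces of codimension at least $2$. Assume further that on each open face of codimension $c\ge 2$ the cohomology sheaves of $\mathcal S$ vanish in degrees $>\bar p(c)$, and those of $(\mathbb D\mathcal S)[-m]$ vanish in degrees $>c-2-\bar p(c)$. Then
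$$
\mathbb H^{i}(|\Gamma|;\mathcal S)\cong IH^{\bar p}_{m-i}(\Gamma;K)\quad\text{for all } i.
$$
\end{thm}

The upper bounds of the introduction come from double counting.

\begin{lem}\label{upper}
Let $\Gamma$ be a pure $(d-1)$-dimensional complex with $n$ vertices whose links of dimension $r-1$ are spheres, where $r\le d$. Then $f_{d-1}(\Gamma)=O(n^{d-\lceil r/2\rceil})$, with a constant depending only on $d$. In particular, $w_d(n)=O(n^{d-2})$ for $d\ge3$.
\end{lem}

\begin{proof}
We have $\binom dr f_{d-1}(\Gamma)=\sum_{|F|=d-r}f_{r-1}(\lk F)$. There are at most $n^{d-r}$ summands, and each is $O(n^{\lfloor r/2\rfloor})$ by \cite{St75}. A two-dimensional link of a Witt complex is a closed connected oriented surface whose first homology vanishes. It is therefore a sphere, and we may take $r=3$.
\end{proof}

\section{Gluing cross-polytopes}\label{glue}

Let $\Diamond$ be the boundary complex of the $d$-dimensional cross-polytope. Its vertex set is $V=[d]\times\{0,1\}$. The vertex $u=(i,b)$ has \emph{index} $i$, and its \emph{opposite} is $\bar u=(i,1-b)$. The faces are the subsets of $V$ that contain no two opposite vertices. We identify the facets with the vectors $x\in\{0,1\}^d$. The facets containing a face of codimension $c$ form a $c$-dimensional subcube.

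\begin{defi}
A \emph{pattern} is a finite bipartite graph $\G$, possibly with parallel edges, whose edges are colored by facets of $\Diamond$ so that the edges at each node have distinct colors.
\begin{enumerate}
\item For $F\in\Diamond$ let $\G_F$ be the spanning subgraph formed by the edges whose color contains $F$. Its components are the \emph{$F$-residues}. Their \emph{codimension} is $d-|F|$. A residue is always considered together with its face $F$, and we write $v$-residue for $\{v\}$-residue.
\item A \emph{slot} is a pair $(g,x)$ of a node and a facet such that no edge at $g$ has color $x$. It \emph{lies in} the $F$-residue $C$ if $g\in C$ and $F\subseteq x$.
\item $\G$ is \emph{$r$-acyclic} if every residue of codimension at most $r$ is a tree.
\item $\G$ is \emph{separated} if the following holds for each $F\neq\emptyset$: two nodes which lie in a common $v$-residue for every $v\in F$ lie in a common $F$-residue.
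\end{enumerate}
\end{defi}

A \emph{covering} of a pattern is a finite covering graph with the induced coloring. Each residue of a covering is a covering of a residue. Hence coverings of $r$-acyclic patterns are $r$-acyclic, and their residues of codimension at most $r$ map isomorphically onto their images.

Let $\G$ be separated. Denote by $C_v(g)$ the $v$-residue of the node $g$, and set
$$
F_g=\{C_v(g):v\in F\}\quad\text{for } F\in\Diamond .
$$
For fixed $g$ the sets $F_g$ form a copy $\Diamond_g$ of $\Diamond$. For $F\ne\emptyset$, separation says that $F_g=F'_{g'}$ holds if and only if $F=F'$ and $g,g'$ lie in a common $F$-residue. In particular, each edge of color $x$ between $g$ and $g'$ gives a facet $x_g=x_{g'}$ that belongs to exactly these two copies. We call it a \emph{glued} facet. Define $\Gamma(\G)$ to be the simplicial complex $\bigcup_g\Diamond_g$ with all glued facets removed. Its $(d-1)$-dimensional faces correspond bijectively to the slots.

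\begin{prop}\label{topology}
Let $r\ge3$, and let $\G$ be a connected, separated and $r$-acyclic pattern. Then $\Gamma(\G)$ is an oriented normal $(d-1)$-dimensional pseudomanifold that satisfies conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{main2}.
\end{prop}

\begin{proof}
We first describe the links. Let $F\in\Diamond$ not be a facet, and let $C$ be the $F$-residue of $g$. Replacing each color $x$ by $x\setminus F$ turns $C$ into a pattern over the smaller cross-polytope $\lk_\Diamond F$. Its $G$-residues are the $(F\cup G)$-residues of $\G$ contained in $C$. So this pattern is again connected, separated and $r$-acyclic. By separation, the faces containing $F_g$ come from the nodes of $C$, and they correspond to the $(F\cup G)$-residues contained in $C$. Therefore
\begin{equation}\label{link}
\lk F_g\cong\Gamma(C).
\end{equation}

Suppose that $d\le r$. Then $\G$ is a tree. A leaf $g$ whose edge has color $x$ forms a $v$-residue by itself for each $v\notin x$. Thus $\Diamond_g$ meets the union of the other copies exactly in the simplex $x_g$. By induction, $\Gamma(\G)$ is an iterated connected sum of copies of $\Diamond$, hence a PL sphere. Together with \eqref{link} this proves (i) for every $d$. In particular, each ridge lies in exactly two facets, and $\Gamma(\G)$ is pure.

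For $d\ge3$ the complex $\Gamma(\G)$ has the same $1$-skeleton as $\bigcup_g\Diamond_g$, so it is connected. By \eqref{link} and (i), it is normal. Add the fundamental cycles of the copies $\Diamond_g$, with signs given by the bipartition of $\G$. The glued facets cancel, and we obtain an orientation.

By \eqref{link} it suffices to prove (ii) for $\Gamma=\Gamma(\G)$ itself. We may assume $m:=d-1\ge4$. Take disjoint copies of $|\Diamond|$, one for each node, and remove the interiors of the glued facets. For each edge of color $x$, join the two copies of $|\partial x|$ by a cylinder $|\partial x|\times[0,1]$. Call the result $M$. Each copy of $|\Diamond|$, with its glued facets replaced by half cylinders, is an $m$-sphere with disjoint open balls removed. Thus $M$ is a closed manifold. It is orientable because $\G$ is bipartite, and so it is a sphere or a connected sum of copies of $S^1\times S^{m-1}$. In particular,
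$$
H^i(M;K)=0\quad\text{for } 1<i<m-1 .
$$

Collapsing the intervals of the cylinders gives a map $\varphi\colon M\to|\Gamma|$. Over the open face $F_g$ it is a product whose fiber is the $F$-residue of $g$, regarded as a topological graph. Hence $\mathcal S=R\varphi_*K$ is constructible and $\Hh^0(\mathcal S)=K$. Moreover, $\Hh^i(\mathcal S)=0$ for $i\ge2$, and $\Hh^1(\mathcal S)$ is supported on faces of codimension $c>r$. For these $c$ both $\bar p(c)$ and $c-2-\bar p(c)$ are at least $1$. Since $\varphi$ is proper and $M$ is an oriented manifold, $(\mathbb D\mathcal S)[-m]\cong\mathcal S$. Now Theorem \ref{gm} provides
$$
IH^{\bar p}_{m-i}(\Gamma;K)\cong \mathbb H^i(|\Gamma|;\mathcal S)=H^i(M;K),
$$
and (ii) follows.
\end{proof}

The last part of the proof is the usual argument for small maps (cf.\ \cite[Section 6.2]{GM}).

\section{Acyclic patterns with marked slots}\label{seed}

In this section and the next one we fix $r\ge3$, a prime $s\ge2^{r+1}$ and $d\ge s$. We begin with a pattern whose residues are trees in small codimension but not in codimension $s$. This step is the reason why $s$ can be chosen independently of $d$.

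\begin{lem}\label{lll}
There is an $r$-acyclic pattern in which every residue of codimension $s$ contains a cycle.
\end{lem}

\begin{proof}
Let $L$ be a large integer. The free product of $2^d$ groups of order two, one for each facet of $\Diamond$, is residually finite. So it has a finite quotient whose Cayley graph $\Hh$ is bipartite and has no cycle of length at most $L$. The graph $\Hh$ is a pattern in which every color occurs at every node.

For each node $g$ choose $\alpha_g\in(\F_s\setminus\{0\})^d$ and $\beta_g\in\F_s$, uniformly and independently. We say that $g$ \emph{requests} its edge of color $x$ if $\alpha_g\cdot x=\beta_g$. Let $\G$ be the spanning subgraph of the edges that are requested by at least one endpoint.

By the Cauchy--Davenport theorem, the subset sums of any $s-1$ nonzero elements of $\F_s$ exhaust $\F_s$. Hence each node requests a color in every subcube of dimension $s-1$, and so at least two colors in every subcube of dimension $s$. Thus, for every choice, the residues of $\G$ of codimension $s$ have minimal degree at least two and contain cycles.

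A node requests a given edge with probability $1/s$. For $x\neq x'$ the equation $\alpha_g\cdot(x-x')=0$ has probability at most $1/(s-1)$. So a node requests two given edges with probability at most $1/(s(s-1))$. Consider a path with $L$ edges in $\Hh_F$, where $F$ has codimension $r$. If the path lies in $\G$, then we can assign a requesting endpoint to each of its edges. There are $2^L$ assignments, and each node receives at most two edges. The path therefore lies in $\G$ with probability at most
$$
P=\Bigl(\frac2{s-1}\Bigr)^L .
$$
This event depends only on the choices at the $L+1$ nodes of the path. As $\Hh_F$ is regular of degree $2^r$, the path shares a node with at most
$$
D=(L+1)^2\,3^d\,2^r(2^r-1)^{L-1}
$$
such paths, counted over all $F$. Since $2(2^r-1)<s-1$, we have $eP(D+1)\le1$ for large $L$. By the Lov\'asz local lemma \cite[Chapter 5]{AS} there is a choice for which none of these paths lies in $\G$. Then for each $F$ of codimension $r$ the graph $\G_F$ has no cycle of length at most $L$ and no path with $L$ edges. So it is a forest. Every residue of smaller codimension is a subgraph of such a forest.
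\end{proof}

Next we reserve slots for later use.

\begin{lem}\label{slots}
There is an $r$-acyclic pattern with the following property. In each residue $C$ of codimension $s$, with face $F$, one can choose slots
$$
\pi_C^{0},\quad \pi_C^{1},\quad \pi_C^{*},\quad\text{and}\quad \pi_C^{u}\ \text{ for each vertex } u \text{ of } \lk_\Diamond F,
$$
such that the facet of $\pi^u_C$ contains $u$, and such that no two of all the chosen slots, taken over all $C$, lie in a common residue of codimension $r$.
\end{lem}

\begin{proof}
Start with the pattern of Lemma \ref{lll}. Let $C$ be an $F$-residue of codimension $s$ and let $u$ be a vertex of $\lk_\Diamond F$. Choose a ridge $\rho\supseteq F\cup\{u\}$. A $\rho$-residue contained in $C$ is a path, and at its end we find a slot whose facet contains $\rho$. So slots of all the required kinds exist, and it remains to move them apart.

Fix a cycle in each residue of codimension $s$, and orient the edges of the pattern. Let $N$ be a prime that exceeds the number of these residues. Assign elements of $\Z/N$ to the edges so that the signed sum along each fixed cycle is nonzero. This is possible because fewer than $N$ hyperplanes have to be avoided. In the associated $N$-fold cyclic covering, the preimage of each residue of codimension $s$ is connected. Hence the number of slots to be chosen does not depend on $N$.

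We choose them one at a time, each among the $N$ lifts of a suitable slot. A residue of codimension $r$ contains at most one of these lifts, because it maps isomorphically onto its image. Thus each earlier choice excludes at most $\binom dr$ lifts, and the process succeeds for large $N$.
\end{proof}

To make a pattern separated we use the main result of \cite{ABO}.

\begin{thm}[Auinger--Bitterlich--Otto]\label{abo}
Let $\mathcal E$ be a finite connected graph with a set $E$ of oriented edges. There is a finite group $G$, generated by $E$, with the following properties:
\begin{enumerate}
\item For each $\gamma\in G$ there is a smallest subset $c(\gamma)\subseteq E$ such that $\gamma$ lies in the subgroup generated by $c(\gamma)$.
\item If a walk from $g$ to $g'$ in $\mathcal E$, read as a word in $E\cup E^{-1}$, has the value $\gamma\in G$, then there is a walk from $g$ to $g'$ with value $\gamma$ that uses only edges of $c(\gamma)$.
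\end{enumerate}
\end{thm}

\begin{cor}\label{separate}
Every connected pattern has a connected separated covering.
\end{cor}

\begin{proof}
Let $G$ be the group of Theorem \ref{abo}. Consider the covering with nodes $(g,\gamma)$, $\gamma\in G$, in which an edge $e$ from $g$ to $g'$ lifts to edges from $(g,\gamma)$ to $(g',\gamma e)$. Assume that $(g,\gamma)$ and $(g',\gamma')$ lie in a common $v$-residue for every $v\in F$. Then for each $v\in F$ the element $\gamma^{-1}\gamma'$ is the value of a walk from $g$ to $g'$ all of whose colors contain $v$. By (i), all edges of $c(\gamma^{-1}\gamma')$ have colors containing $F$. The walk given by (ii) lifts to a walk from $(g,\gamma)$ to $(g',\gamma')$ inside an $F$-residue. Now pass to a component.
\end{proof}

Set $j=d-s+1$. Fix a prime $q\ge d$ and distinct elements $t_1,\dots,t_d\in\F_q$, and let
$$
\Cc=\{(f(t_1),\dots,f(t_d)): f\in\F_q[t],\ \deg f<j\}\subseteq\F_q^d
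$$
be the Reed--Solomon code of dimension $j$. For $F\in\Diamond$ denote by $\Cc_F$ the space of codewords that vanish at the indices of the vertices of $F$. Polynomial interpolation gives the following facts:
\begin{itemize}
\item[(C1)] If $|F|\ge j$, then $\Cc_F=0$.
\item[(C2)] If $|F|=j-1$, then $\dim\Cc_F=1$, and arbitrary values at the indices of $F$ extend to a codeword.
\item[(C3)] If $|F|\le j-1$, then $\Cc_F$ is the sum of the spaces $\Cc_{F'}$ with $F'\supseteq F$ and $|F'|=j-1$.
\end{itemize}
Note that $|F|=j-1$ means that $F$ has codimension $s$. The following result is all that we need from this section.

\begin{prop}\label{marked}
There exist a connected, separated and $r$-acyclic pattern $\G$, functions $y_v$ $(v\in V)$ from its nodes to $\F_q$, and a set $\Pi$ of slots with types $\theta_\pi\in\{0,1\}$, such that:
\begin{enumerate}
\item Each $y_v$ is constant on $v$-residues.
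\item No two slots of $\Pi$ lie in a common residue of codimension $r$.
\item For each $\pi=(g,x)\in\Pi$ the vector $c_\pi=(y_v(g))_{v\in x}$, ordered by index, belongs to $\Cc$.
\item Let $C$ be an $F$-residue of codimension $s$, and let $c\in\Cc$ satisfy $c_i=y_v(C)$ for all $v=(i,b)\in F$. Then $C$ contains slots $\pi\in\Pi$ of both types with $c_\pi=c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\G'$ be the pattern of Lemma \ref{slots}. Define $\G''$ on the nodes $(g,\epsilon,y)$, where $g$ is a node of $\G'$, $\epsilon\in\{0,1\}$ and $y\in\F_q^V$. For each $(\epsilon,y)$ take a copy of all edges of $\G'$. Further add the following edges of color $x$, where $\mathbf e_v$ denotes a unit vector:
\begin{align*}
(g,0,y)&\sim(g,1,y) &&\text{if } (g,x)=\pi_C^* \text{ for some } C,\\
(g,0,y)&\sim(g,1,y+\mathbf e_{\bar u}) &&\text{if } (g,x)=\pi_C^u \text{ for some } C,u.
\end{align*}
Then $\G''$ is a pattern. A residue of codimension $r$ of $\G'$ contains at most one chosen slot. So each residue of codimension $r$ of $\G''$ is a copy of a tree, or two such copies joined by one edge. Hence $\G''$ is $r$-acyclic.

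Let $y_v$ be the $v$-th coordinate of $y$. It can change only along an edge coming from a slot $\pi^u_C$ with $\bar u=v$. The color of this edge contains $u$ and therefore does not contain $v$. This shows (i).

Let $\Pi$ consist of those copies of the slots $\pi_C^0$ and $\pi_C^1$ that satisfy (iii). Their types are $0$ and $1$, respectively. A residue of codimension $r$ that contains one of them is a single copy of a residue of $\G'$. This gives (ii).

For (iv) let $C$ be an $F$-residue of $\G'$ of codimension $s$, and start at a node $(g,\epsilon,y)$ with $g\in C$. We move only along colors containing $F$. We can change $g$ freely within $C$, and we can change $\epsilon$ by means of $\pi_C^*$. Crossing $\pi^u_C$ and returning through $\pi_C^*$ adds $\mathbf e_{\bar u}$ to $y$. Since $q$ is prime, we can give arbitrary values to the coordinates $y_v$ with $v$ a vertex of $\lk_\Diamond F$. In particular, we reach copies of $\pi_C^0$ and $\pi_C^1$ whose vector of values is $c$.

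Finally, replace $\G''$ by one of its components, pass to the covering of Corollary \ref{separate}, and pull back $y_v$ and $\Pi$. Properties (i)--(iv) persist, because residues map onto residues, and isomorphically so in codimension $r$.
\end{proof}

\section{Patterns with few vertices}\label{amplify}

We keep the data of Proposition \ref{marked} fixed and build from them a sequence of patterns $\G_\ell$, $\ell\ge2$. Let $R=\F_q^{\ell-1}$. Define elements $\rho_h\in R$ for $h\in\Z/\ell$ by letting $\rho_0=0$ and letting $\rho_1,\dots,\rho_{\ell-1}$ be a basis. Then the differences $\rho_{h+1}-\rho_h$ span $R$. For $w\in(\Z/\ell)^\Pi$ write
$$
|w|=\sum_{\pi\in\Pi} w_\pi\in\Z/\ell,\qquad h(w)=\sum_{\pi\in\Pi}\theta_\pi w_\pi\in\Z/\ell .
$$
Let $W$ be the set of all $w$ with $|w|\in\{0,1\}$, and define $\sigma\colon W\to R$ by
$$
\sigma(w)=\rho_{h(w)}\ \text{ if } |w|=0,\qquad \sigma(w)=0\ \text{ if } |w|=1 .
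$$

The nodes of $\G_\ell$ are the triples $(g,w,a)$, where $g$ is a node of $\G$, $w\in W$ and $a=(a_1,\dots,a_d)\in\Cc\otimes R\subseteq R^d$. For each $(w,a)$ we take a copy of all edges of $\G$. Moreover, for each $\pi=(g,x)\in\Pi$, each $w$ with $|w|=0$ and each $a$, we add an edge of color $x$:
\begin{equation}\label{newedge}
(g,w,a)\sim\bigl(g,\ w+\mathbf e_\pi,\ a+c_\pi\otimes\sigma(w)\bigr).
\end{equation}
Every node over $g$ receives exactly one such edge for each slot $(g,x)\in\Pi$. The graph is bipartite: use the class of $g$ if $|w|=0$ and the other class if $|w|=1$. So $\G_\ell$ is a pattern.

\begin{prop}\label{count}
The pattern $\G_\ell$ is connected, separated and $r$-acyclic. If $\G$ has $\nu$ nodes, then $\Gamma(\G_\ell)$ has at most $2d\nu\,\ell^{|\Pi|}q^{\ell-1}$ vertices and at least $q^{j(\ell-1)}$ facets.
\end{prop}

\begin{proof}
By Proposition \ref{marked} (ii), a residue of codimension $r$ of $\G_\ell$ is a copy of a residue of $\G$, or two copies joined by one edge. Hence $\G_\ell$ is $r$-acyclic.

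Denote by $\Pi(F,g)$ the set of slots of $\Pi$ that lie in the $F$-residue of $g$. As $\G$ is separated, $\Pi(F,g)=\bigcap_{v\in F}\Pi(v,g)$. For a vertex $v$ of $\Diamond$ of index $i$ define the label
$$
\lambda_v(g,w,a)=\Bigl(C_v(g),\ \ w|_{\Pi\setminus\Pi(v,g)},\ \ a_i+y_v(g)\,\sigma(w)\Bigr).
$$
We check that it is constant on the $v$-residues of $\G_\ell$. For the copies of edges of $\G$ this follows from Proposition \ref{marked} (i). For an edge \eqref{newedge} with $v\in x$ we have $\pi\in\Pi(v,g)$, so the second entry does not change. The third entry equals $a_i+y_v(g)\sigma(w)$ at both ends, because $(c_\pi)_i=y_v(g)$ and $\sigma(w+\mathbf e_\pi)=0$.

We claim, for every $F\in\Diamond$ including $F=\emptyset$:
\begin{equation}\label{claim}
\text{nodes with equal labels $\lambda_v$ for all $v\in F$ lie in a common $F$-residue.}
\end{equation}
Let $(g,w,a)$ and $(g',w',a')$ be two such nodes. Moving a node within its $F$-residue preserves these labels. Since $\G$ is connected and separated, we may assume $g=g'$. Then $w'-w$ is supported on $\Pi(F,g)$. For $\pi\in\Pi(F,g)$ we can walk to the node of $\pi$, cross the edge \eqref{newedge}, and walk back to $g$. We call this a \emph{$\pi$-move}. It adds $\mathbf e_\pi$ to $w$ if $|w|=0$ and subtracts $\mathbf e_\pi$ if $|w|=1$. Such moves connect any two elements of $W$ whose difference is supported on $\Pi(F,g)$. So we may also assume $w=w'$. The third entries of the labels now give $a'-a\in\Cc_F\otimes R$. If $|F|\ge j$, then $a=a'$ by (C1).

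Let $|F|\le j-1$. Translations of the coordinate $a$ are automorphisms of $\G_\ell$. Let $T$ be the group of those translations that preserve the $F$-residue of $(g,w,a)$. We have to show $T\supseteq\Cc_F\otimes R$. A translation which preserves an $F'$-residue with $F'\supseteq F$ also preserves the $F$-residue containing it. By (C3) we may therefore assume $|F|=j-1$.

By (C2) there are two distinct codewords $c,c'$ with $c_i=c'_i=y_v(g)$ for all $v=(i,b)\in F$, and $c'-c$ spans $\Cc_F$. Proposition \ref{marked} (iv) provides slots $\pi_1,\pi_2,\pi_3\in\Pi(F,g)$ with
$$
c_{\pi_1}=c',\qquad c_{\pi_2}=c_{\pi_3}=c,\qquad \theta_{\pi_2}=0,\qquad\theta_{\pi_3}=1 .
$$
Write $\mathbf e_k=\mathbf e_{\pi_k}$. Let $z\in(\Z/\ell)^\Pi$ be such that $|z|=-1$ and $z-w$ is supported on $\Pi(F,g)$, and put $\sigma_k=\sigma(z+\mathbf e_k)$. Our residue contains a node with coordinates $g$ and $z+\mathbf e_1$. From there we perform the six moves along the hexagon
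$$
z+\mathbf e_1,\ \ z+\mathbf e_1+\mathbf e_2,\ \ z+\mathbf e_2,\ \ z+\mathbf e_2+\mathbf e_3,\ \ z+\mathbf e_3,\ \ z+\mathbf e_1+\mathbf e_3,\ \ z+\mathbf e_1 .
$$
By \eqref{newedge} they change the last coordinate by
\begin{align*}
&c\otimes\sigma_1-c'\otimes\sigma_2+c\otimes\sigma_2-c\otimes\sigma_3+c'\otimes\sigma_3-c\otimes\sigma_1\\
&\qquad=(c'-c)\otimes(\sigma_3-\sigma_2)=(c'-c)\otimes(\rho_{h(z)+1}-\rho_{h(z)}).
\end{align*}
So this element belongs to $T$. Adding multiples of $\mathbf e_3-\mathbf e_2$ to $z$ makes $h(z)$ run through $\Z/\ell$. Since $q$ is prime, the group $T$ is a vector space over $\F_q$, and we get $T\supseteq\Cc_F\otimes R$. This proves \eqref{claim}.

For $F=\emptyset$, statement \eqref{claim} says that $\G_\ell$ is connected, and for $F\neq\emptyset$ it implies that $\G_\ell$ is separated. For $F=\{v\}$ it shows that the $v$-residues are the fibers of $\lambda_v$. This function takes at most $\nu\,\ell^{|\Pi|}|R|$ values, which gives the bound on the number of vertices.

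Finally, a residue of codimension one of $\G$ is a path and contains exactly two slots. At most one of them belongs to $\Pi$, by Proposition \ref{marked} (ii). The other one yields a slot of $\G_\ell$ for every pair $(w,a)$. Hence there are at least $|\Cc\otimes R|=q^{j(\ell-1)}$ facets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The numbers $\nu$, $q$ and $|\Pi|$ do not depend on $\ell$. Given a large $n$, choose $\ell$ maximal with $2d\nu\,\ell^{|\Pi|}q^{\ell-1}\le n$. Then $\ell=O(\log n)$, and $q^{\ell-1}$ is at least a constant multiple of $n/(\log n)^{|\Pi|}$. By Propositions \ref{topology} and \ref{count}, the complex $\Gamma(\G_\ell)$ is an oriented normal pseudomanifold with at most $n$ vertices, it satisfies (i) and (ii), and it has at least $n^{j}/(\log n)^B$ facets for a suitable $B$. Here $j=d-s+1$.

We reach exactly $n$ vertices by stellar subdivisions of facets. Such a subdivision increases the number of facets. It replaces old links by PL homeomorphic ones, and the links of the new faces are boundaries of simplices. So all properties are preserved.
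\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The upper bound is contained in Lemma \ref{upper}. For the lower bound apply Theorem \ref{main2} with $r=3$ and $s=17$. The links of dimension $2$ are spheres. The middle perversity satisfies $0<\lfloor(c-2)/2\rfloor<c-2$ for $c\ge4$, and $1<k<2k-1$ for $k\ge2$. Hence (ii) shows that $\Gamma$ is a Witt complex over every field.
\end{proof}

\section{Degree functions and algebraic shifting}\label{shifting}

We conclude with the algebraic consequences. By \cite{St75}, the Stanley--Reisner ring of a $(d-1)$-dimensional sphere with $n$ vertices has degree $O(n^{\lfloor d/2\rfloor})$. The Gorenstein property in a fixed codimension has a much weaker effect, even for oriented normal pseudomanifolds.

\begin{cor}
Let $\Gamma$ be as in Theorem \ref{main2}. Then $K[\Gamma]_{\mathfrak p}$ is Gorenstein for every prime ideal $\mathfrak p$ of height at most $r$, and
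$$
\deg K[\Gamma]\ge n^{d-s+1}/(\log n)^B .
$$
\end{cor}

\begin{proof}
The vertices whose variables lie outside $\mathfrak p$ form a face $F$ of codimension at most $r$. The ring $K[\Gamma]_{\mathfrak p}$ is a localization of a Laurent polynomial ring over $K[\lk F]$, and $\lk F$ is a sphere. The degree equals $f_{d-1}(\Gamma)$.
\end{proof}

We use the conventions of \cite{NRV} for shifting. A shifting operation $\Delta$ preserves the $f$-vector, and $\Delta(\Gamma)$ is closed under replacing a vertex of a face by a larger vertex outside that face. Let $K$ be infinite and let $K\{\Gamma\}$ be the exterior face ring. Its Cartan--Betti number $\beta^E_{0,i,t}(K\{\Gamma\})$ is the dimension of the degree $i$ part of the quotient by $t$ generic linear forms. The next result shows that the Witt condition excludes no small complex of dimension at most $d-17$ from the shifted complex, whichever operation is used.

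\begin{cor}
Let $d\ge17$. For all large $n$ there is a $(d-1)$-dimensional Witt complex $\Gamma$ on $[n]$ such that, with $t=\lfloor n^{1/18}\rfloor$:
\begin{enumerate}
\item For every shifting operation $\Delta$, the complex $\Delta(\Gamma)$ contains all subsets of $\{n-t+1,\dots,n\}$ with $d-16$ elements.
\item $\beta^E_{0,d-16,t}(K\{\Gamma\})\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\Gamma$ as in the proof of Theorem \ref{main1} and put $j=d-16$. The number of $d$-element subsets of $[n]$ with fewer than $j$ elements in $[n-t]$ is at most
$$
\sum_{i<j}n^it^{d-i}\le j\,n^{j-1}t^{17}\le j\,n^{j-1/18}.
$$
For large $n$ this is less than $f_{d-1}(\Gamma)=f_{d-1}(\Delta(\Gamma))$. So $\Delta(\Gamma)$ has a face with $j$ elements inside $[n-t]$, and (i) follows because $\Delta(\Gamma)$ is shifted. By \cite[Theorem 2.4 and Lemma 2.8]{NRV}, the number in (ii) counts exactly these faces of the exterior shifted complex.
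\end{proof}

Our bounds leave a gap that is independent of $d$, and it is natural to ask:

\begin{quest}
Is $w_d(n)=n^{d-2-o(1)}$ for all $d\ge5$? For normal pseudomanifolds whose links of dimension less than $r$ are spheres, the exponent falls short of $d$ by at least $\lceil r/2\rceil$ and, by Theorem \ref{main2} and Bertrand's postulate, by less than $2^{r+2}$. How does this defect grow with $r$ when $d$ is large?
\end{quest}

\end{document}
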